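\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sh}{\shuffle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\title{\bf On the support and the twin words of the free Lie algebra modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sch\"utzenberger asked which words occur in Lie polynomials over $\Z/m\Z$, and which pairs of words are twin or anti-twin there. We answer both questions for every $m$, outside a set of words of arbitrarily small exponential growth. Outside such a set, every linear congruence between boundedly many coefficients of Lie polynomials comes from reversal and from shuffles with words of bounded length, and it can be tested by a finite automaton. For a prime modulus we obtain an explicit criterion in terms of the runs of one letter, with an optimal error exponent. We also characterize the words that occur with coefficient $1$ in some Lie polynomial over $\Z$, again with an optimal error exponent.
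\end{abstract}

\section{Introduction}

Fix an alphabet $A$ with $k\ge2$ letters. Let $\cA=\Z\langle A\rangle$ be the ring of non-commutative polynomials and let $\cL$ be the Lie subring generated by $A$, that is, the {\em free Lie ring}. We write $(P,w)$ for the coefficient of the word $w$ in $P$ and extend this pairing bilinearly. The reversal of $w$ is $\tilde w$, and $\sh$ is the shuffle product.

A word $w$ is {\em missing modulo $m$} if $(P,w)\equiv0\pmod m$ for all $P\in\cL$. The other words form the {\em support} of the free Lie algebra over $\Z/m\Z$. Words $w,w'$ are {\em twin} modulo $m$ if $(P,w)\equiv(P,w')$ for all $P\in\cL$, and {\em anti-twin} if $(P,w)\equiv-(P,w')$ for all $P\in\cL$. Finally, $\gamma(w)$ is the greatest common divisor of the integers $(P,w)$, $P\in\cL$.

These notions are the subject of a list of questions of Sch\"utzenberger (see \cite[\S1.6.1]{Reut} and \cite{Mich1,Mich2}). Two of them have been settled. Duchamp and Thibon \cite{DT} proved that the words of length at least $2$ missing over $\Z$ are the powers of letters and the palindromes of even length; see \cite{DLL} for a partially commutative version. Michos \cite{Mich2} proved that, within the support over $\Z$, reversal accounts for all twins and anti-twins. The following questions remained.

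\begin{problem}\label{p1}
Which words are missing modulo $m$?
\end{problem}

\begin{problem}\label{p2}
Which pairs of words are twin or anti-twin modulo $m$?
\end{problem}

\begin{problem}\label{p3}
Which words have $\gamma(w)=1$?
\end{problem}

The closest earlier work is \cite{Mich1}. There the problems are restated in terms of the adjoint of the left-normed bracketing, the words $a^iba^j$ are treated by Kummer's theorem, and necessary congruences are derived. It is also shown there that $\gamma(w)=1$ if $w$ contains more than $\lceil|w|/2\rceil$ distinct letters; for Lyndon words this equality is classical.

\medskip

For a word $w$ put $\hat w=w-(-1)^{|w|}\tilde w$, and extend this map linearly. Let $\cI_D$ be the additive group spanned by the shuffles $\kappa\sh w$ of words with $1\le|\kappa|\le D$. Our main result treats Problems~\ref{p1} and~\ref{p2} together.

\begin{theorem}\label{main}
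Let $m\ge2$, $W\ge1$ and $\varepsilon>0$. There are an integer $D$, a homogeneous polynomial $\Omega$, and a set $E\subset A^*$ containing $O(2^{\varepsilon n})$ words of length $n$, with the following property. If $\rho\in\cA$ is homogeneous and involves at most $W$ words, none of them in $E$, then the following are equivalent.
\begin{description}
\item[\rm(i)] $(\rho,P)\equiv0\pmod m$ for every $P\in\cL$.
\item[\rm(ii)] $\hat\rho\in\cI_D+m\cA$.
\item[\rm(iii)] $\Omega\sh\hat\rho\equiv0\pmod m$.
\end{description}
In particular, taking $W=2$, a word $w\notin E$ is missing modulo $m$ if and only if $\Omega\sh\hat w\equiv0$. Two words $w,w'\notin E$ of equal length are twin (resp.\ anti-twin) modulo $m$ if and only if $\Omega\sh\hat w\equiv\Omega\sh\hat w'$ (resp.\ $\Omega\sh\hat w\equiv-\Omega\sh\hat w'$).
\end{theorem}

Both $D$ and $\Omega$ are explicit, and neither depends on the length of the words. As a result, (iii) is decided by a finite automaton reading the words and their reversals in parallel (\S8). The answers over $\Z$ have the same form, with $D=0$, $\Omega=1$, and the powers of letters as exceptions. One may also compare Ree's theorem \cite{Ree}, which describes $\cL^\perp$ in characteristic zero by means of shuffles of unbounded lengths.

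We do not list the words of $E$, so our answer, unlike those over $\Z$, does not cover every word. For a criterion of type (ii), exponentially many exceptions are unavoidable (\S8).

For a prime modulus $p$ the main families can be written down. Given a letter $a$, write $w=a^{n_0}b_1a^{n_1}\cdots b_ra^{n_r}$ with letters $b_i\ne a$ and exponents $n_i\ge0$. Let $e_i\in\{0,\dots,p-1\}$ be congruent to $-1-n_i$ modulo $p$. The {\em defect} of $w$ with respect to $a$ is
\[ \delta_a(w)=e_0+\dots+e_r . \]

\begin{theorem}\label{prime}
Let $p$ be a prime. The following hold modulo $p$ for words of large length $n$.
\begin{description}
\item[\rm(i)] A word $w$ is missing if it is a palindrome and $n$ or $p$ is even, or if $\delta_a(w)\le p-2$ for some letter $a$. There are at most $k^{n/(2p)+o(n)}$ other missing words, and this bound is attained when $2p\mid n$.
\item[\rm(ii)] If $n=ph+p-1-\delta$ with $0\le\delta\le p-2$, then the number of missing words that are not palindromes is asymptotic to $k^{h+1}\bigl((1-1/k)h\bigr)^{\delta}/\delta!$.
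\item[\rm(iii)] Apart from at most $k^{2n/p^2+o(n)}$ pairs, two words $w,w'$ of the support are twin (resp.\ anti-twin) if and only if $a^{p-1}\sh\hat w\equiv a^{p-1}\sh\hat w'$ (resp.\ $a^{p-1}\sh\hat w\equiv-a^{p-1}\sh\hat w'$) for some letter $a$. At most $k^{n/p+o(n)}$ words $w$ of the support have a twin or anti-twin other than $w$ and $\tilde w$, and this bound is attained when $p\mid n$.
\end{description}
\end{theorem}

A closed formula for $a^{p-1}\sh w$ is given in Lemma~\ref{apw}. For Problem~\ref{p3} we obtain the following.

\begin{theorem}\label{one}
For all but at most $k^{n/3+o(n)}$ words $w$ of length $n$, we have $\gamma(w)=1$ if and only if $w$ is not a palindrome and is not of the form $ab_1ab_2\cdots ab_ha$ with $a,b_1,\dots,b_h\in A$. The exponent $1/3$ cannot be lowered.
\end{theorem}

The proof rests on a dichotomy. We call a position of a word new if some Lie polynomial detects the factor ending there and no earlier factor. Stretches without new positions carry very little information. Between new positions, either the word has a rigid $p$-adic pattern, or we can build products of Lie polynomials with prescribed coefficients on many consecutive factors. A sufficient supply of such products forces condition (ii) of Theorem~\ref{main}.

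As in \cite{Mich2}, we make constant use of the fact that residuals by Lie polynomials are shuffle derivations. For $p=2$ the patterns that arise are those of Zimin \cite{Zim}. Their role was suggested by the theory of induced modules \cite{Bla} and by the inflation of graded Lie algebras \cite{CMN}, although no result of these papers is used.

Notation and two basic lemmas are in \S2, and the shuffle calculations are in \S3. In \S4 we state the counting theorem behind all our results and construct the products just mentioned. The central argument is in \S5 and the count is made in \S6. Theorems~\ref{prime} and~\ref{one} are deduced in \S7, and Theorem~\ref{main} in \S8.

\section{Preliminaries}

The {\em positions} of a word $x$ of length $n$ are the integers $0,\dots,n$, regarded as the gaps between letters. The factor of length $j-i$ between positions $i$ and $j$ is $x[i,j]$. The homogeneous components of $\cA$ and $\cL$ are $\cA_d$ and $\cL_d$. For a set $Y$ of words, $\rho_Y$ is the part of the polynomial $\rho$ supported on $Y$. A homogeneous polynomial orthogonal to $\cL$ modulo $m$ is called a {\em relation} modulo $m$.

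We recall some standard facts from \cite[Chapters 0 and 1]{Reut}. The group $\cL_{d+1}$ is spanned by the $[a,Z]$ with $a\in A$ and $Z\in\cL_d$. Lie polynomials are orthogonal to shuffles of two non-empty words. The linear map $S(w)=(-1)^{|w|}\tilde w$ is self-adjoint, reverses concatenation, preserves shuffles, and equals $-1$ on $\cL$. Since $\hat\rho=\rho-S(\rho)$, we get
\begin{equation}\label{hat}
(\hat\rho,PZ)=(\rho,[P,Z])\qquad(P,Z\in\cL).
\end{equation}

Let $\partial_\kappa$ be the adjoint of shuffle multiplication by the polynomial $\kappa$. Let $\ad:\cA\to\mathrm{End}(\cA)$ be the ring homomorphism with $\ad(a)f=[a,f]$ for $a\in A$. Then $\ad(P)f=[P,f]$ for all $P\in\cL$. For every $\theta\in\cA$ we have, with sums over words,
\begin{equation}\label{ad}
\ad(\theta)f=\sum_{w_1,w_2}(\theta,w_1\sh w_2)\,w_1\,f\,S(w_2),
\qquad
\ad(S\theta)f=\sum_{\kappa}S(\kappa)\,f\,\partial_\kappa\theta .
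\end{equation}
The {\em residual} $\sigma\rhd z$ is defined by $(\sigma\rhd z,w)=(\sigma,zw)$. This is a right action of $\cA$ on itself, and by \cite[Lemma 2.1]{MP} (see also \cite[\S2]{Mich2})
\begin{equation}\label{der}
(\sigma\sh\sigma')\rhd P=(\sigma\rhd P)\sh\sigma'+\sigma\sh(\sigma'\rhd P)\qquad(P\in\cL).
\end{equation}

Let $\sigma\not\equiv0\pmod m$ be homogeneous of positive degree. Its {\em class} is the largest $d$ such that $(\sigma,tZt')\not\equiv0$ for some $Z\in\cL_d$ and some words $t,t'$.

\begin{lemma}\label{class}
If $\sigma$ has class $d$ and $Z\in\cL_d$, then $(\sigma,tZt')$ modulo $m$ depends only on $Z$ and the word $tt'$. In particular, if $(\sigma,Zt)\equiv0$ for all $Z\in\cL$ and all words $t$ with $|t|\le R$, then $d<\deg\sigma-R$.
\end{lemma}

\begin{proof}
For a letter $a$ we have $taZt'-tZat'=t[a,Z]t'$, and $[a,Z]\in\cL_{d+1}$.
\end{proof}

\begin{lemma}\label{growth}
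Let $p$ be a prime and $H\ge1$. For $1\le j\le\ell$ let $\cM_j$ be a subspace of $\cL_j/p\cL_j$ of codimension at most $H$. The number of words of length $\ell$ all of whose factors are orthogonal to all $\cM_j$ is at most $H\cdot2^{O(\sqrt\ell\log\ell)}$, where the constant depends only on $k$.
\end{lemma}

\begin{proof}
Put $R=\lceil\sqrt\ell\,\rceil$. For such a word $g$, take the least $i$ for which $g[i,i+R]$ has no later occurrence in $g$, and put $g'=g[i,\ell]$. Cut $g[0,i]$ into pieces of length $R$, the last one possibly shorter. Each piece occurs again further to the right. As in Lempel--Ziv coding, $g$ can be rebuilt from right to left from $g'$ and the positions of these occurrences. There are $2^{O(\sqrt\ell\log\ell)}$ choices for these positions, for the length $\lambda$ of $g'$, and for the first and last $R$ letters of $g'$.

Fix these data. If $\lambda\le2R$, then $g'$ is determined. Otherwise, the tuple of linear forms on $\cL/p\cL$ given by the prefixes $g'[0,\lambda-r]$, $0\le r\le R$, lies in a fixed space of dimension at most $(R+1)H$. Suppose that there are more than $(R+1)H$ words $g'$. As they share their last $R$ letters, some combination $\sigma\not\equiv0$ of them satisfies $(\sigma,Zt)\equiv0\pmod p$ for all $Z\in\cL$ and $|t|\le R$. By Lemma~\ref{class} there are $Z\in\cL$ and a word $t$ with $|t|>R$ and $(\sigma,tZ)\equiv(\sigma,Zt)\not\equiv0$. So $t$ is a prefix of one of the words $g'$ and a proper suffix of one of them. In the latter word the common prefix of length $R$ occurs twice, contrary to the choice of $i$.
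\end{proof}

\section{Calculation of shuffles modulo $m$}

For a Lyndon word $l$ put $l^{(i)}=l^{\sh i}/i!$. We use Radford's theorem (\cite{Rad}, \cite[Theorem 6.1]{Reut}): if $w=l_1^{i_1}\cdots l_r^{i_r}$ with Lyndon words $l_1>\dots>l_r$, then $l_1^{(i_1)}\sh\cdots\sh l_r^{(i_r)}$ equals $w$ plus an integer combination of smaller words. These products therefore form a $\Z$-basis of $\cA$. Let $\Omega_{C,m}$ be the shuffle product of the polynomials $l^{(m\cdot C!-1)}$ over all Lyndon words $l$ of length at most $C$. It is homogeneous and has a coefficient equal to $1$.

\begin{lemma}\label{omega}
{\rm(i)} $\Omega_{C,m}\sh\cI_C\subset m\cA$.

{\rm(ii)} Let $\Omega$ be homogeneous of degree at most $D$, with a coefficient equal to $1$. If $\Omega\sh\pi\equiv0\pmod m$, then $\pi\in\cI_D+m\cA$.
\end{lemma}

\begin{proof}
(i) Let $M=m\cdot C!$. For $1\le i\le C$ we have $l^{(i)}\sh l^{(M-1)}=\frac Mi\binom{M-1+i}{i-1}l^{(M-1+i)}\equiv0$. Now expand a non-empty word of length at most $C$ in Radford's basis.

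(ii) Let $(\Omega,w)=1$. Applying \eqref{der} to the letters of $w$ in turn gives $(\Omega\sh\pi)\rhd w\in\pi+\cI_D$.
\end{proof}

The next statement is the easy direction of Theorem~\ref{main}.

\begin{proposition}\label{easy}
If $\rho$ is homogeneous of degree $n\ge n_0(k,m,D)$ and $\hat\rho\in\cI_D+m\cA$, then $\rho$ is a relation modulo $m$.
\end{proposition}

\begin{proof}
We may assume that $m$ is a prime power. If $m$ is odd and $n>D$, then $2(\rho,P)=(\hat\rho,P)\equiv0$ for all $P\in\cL$.

Let $m$ be a power of $2$. Let $\mathcal O$ be the set of polynomials orthogonal to $\cI_D$ modulo $m$, that is, killed modulo $m$ by $\partial_\kappa$ for all words with $1\le|\kappa|\le D$. For a word $\kappa$ and $Z\in\cL$ we have
\[ \partial_\kappa(zz')=\sum_{\kappa=\kappa_1\kappa_2}\partial_{\kappa_1}z\;\partial_{\kappa_2}z',\qquad
\partial_\kappa Z^i=\sum_j\binom ij(Z^j,\kappa)Z^{i-j}. \]
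So $\mathcal O$ is a ring. It contains $\cM=\bigoplus_{d>D}\cL_d$, and it contains $Z^i$ whenever $M=2^Dm$ divides $i$. By \eqref{hat}, $\rho$ is orthogonal to $[\cM,\cM]$ modulo $m$. Put $M'=2mM$. For $P\in\cM$,
\[ \ad(Z)^{M'}P=\sum_i(-1)^i\binom{M'}iZ^{M'-i}PZ^i=\theta-S(\theta), \]
where $\theta\in\cA$ consists of the terms with $i<M'/2$ and half of the middle term. Since $m\mid\binom{M'}i$ unless $M\mid i$, we have $\theta\in\mathcal O$. Hence $(\rho,\ad(Z)^{M'}P)=(\hat\rho,\theta)\equiv0$.

The group $\cM/[\cM,\cM]$ is a module over the enveloping algebra $U$ of $\cL/\cM$, generated in degree $D+1$. Let $Z_1,\dots,Z_r$ be a homogeneous basis of $\cL/\cM$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is spanned by the right ideals $Z_j^{M'}U$ and finitely many monomials. So $\cL_n\subset[\cM,\cM]+\sum_j\ad(Z_j)^{M'}\cM$ for large $n$.
\end{proof}

In the rest of this section congruences are modulo a prime $p$, and $\val$ is the $p$-adic valuation. Let $\cZ_s$ be the set of words of length $p^s-1$ whose $l$-th letter depends only on $\val(l)$. These words are palindromes. The set $\cZ_0$ consists of the empty word, and $\cZ_1$ of the words $a^{p-1}$. A word is {\em $s$-regular} if it lies in $(uA)^*$ for some $u\in\cZ_s$. Every word is $0$-regular.

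\begin{lemma}\label{regular}
Let $g$ be $s$-regular and put $g_l=g[0,l]$. If $r<p^s$ and $l+r\le|g|$, then $g_l\sh g_r\equiv\binom{l+r}rg_{l+r}$.
\end{lemma}

\begin{proof}
Let $\alpha_l$ be the $l$-th letter of $g$, and let $l,r\ge1$. We have $g_l\sh g_r=(g_{l-1}\sh g_r)\alpha_l+(g_l\sh g_{r-1})\alpha_r$. By induction it suffices to show that
\begin{equation}\label{letters}
\binom{l+r}r\alpha_{l+r}\equiv\binom{l+r-1}r\alpha_l+\binom{l+r-1}{r-1}\alpha_r .
\end{equation}
The three coefficients are integers proportional to $l+r$, $l$ and $r$. Those prime to $p$ therefore belong to indices of least valuation. This valuation is less than $s$, so the corresponding letters coincide, and \eqref{letters} reduces to Pascal's rule.
\end{proof}

Conversely, vanishing shuffles force regularity.

\begin{lemma}\label{force}
Let $Q=p^s$, let $g$ be a non-empty word, and let $\tau$ be a word of length $Q$. Suppose that
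\begin{equation}\label{tele}
\sum_{t=0}^r\bigl(g\,\tau[0,t]\bigr)\sh S(\tau[t,r])\equiv0\qquad(1\le r\le Q).
\end{equation}
Then $g$ is $(s+1)$-regular.
\end{lemma}

\begin{proof}
Write $g=\tilde fa$ with $a\in A$, and put $\tau_r=\tau[0,r]$. If each shuffle in \eqref{tele} is expanded according to its last letter, the sum telescopes to $(\tilde f\sh S(\tau_r))a$. Hence $f\sh\tau_r\equiv0$ for $1\le r\le Q$. Adding up the coefficients gives $\binom{|f|+r}r\equiv0$. By Lucas' theorem for $r=1,p,\dots,p^s$, the number $|f|+1$ is divisible by $p^{s+1}$.

Put $f_l=f[0,l]$ for $l\le|f|$ and $f_l=0$ for $l>|f|$. We claim that $f_l\sh\tau_r$ is congruent to a multiple of $f_{l+r}$ for $l\le|f|$ and $r\le Q$. This holds for $r=0$ and for $l=|f|$. Deletion of the last letter is a shuffle derivation, and it sends $f_l\sh\tau_r$ to $f_{l-1}\sh\tau_r+f_l\sh\tau_{r-1}$. So the claim follows by descending induction on $l$. When $l+r\le|f|$, adding up the coefficients shows that the multiplier is $\binom{l+r}r$. The case $l=0$ gives $\tau_r=f_r$.

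Comparing last letters, we find that the letters $\alpha_l$ of $f$ satisfy \eqref{letters} for $r\le Q$. Take $r=p^h$ with $h\le s$, and $l=rt$. By Lucas' theorem, $(t+1)\alpha_{r(t+1)}\equiv t\alpha_{rt}+\alpha_r$. Hence $t\alpha_{rt}\equiv t\alpha_r$, and $\alpha_{rt}=\alpha_r$ whenever $p\nmid t$. As $p^{s+1}$ divides $|f|+1$, the word $\tilde f$ has the same property.
\end{proof}

In the notation preceding Theorem~\ref{prime}, the {\em completion} of $w$ is the word $a^{n_0+e_0}b_1\cdots b_ra^{n_r+e_r}$. It lies in $a^{p-1}(Aa^{p-1})^*$. In particular $\delta_a(w)\equiv-1-|w|$.

\begin{lemma}\label{apw}
We have
\[ a^{p-1}\sh w\equiv\sum_f\;\prod_{i=0}^r\binom{e_i}{f_i}\;a^{n_0+e_0-f_0}b_1\cdots b_ra^{n_r+e_r-f_r}, \]
summed over $0\le f_i\le e_i$ with $\sum f_i=\delta_a(w)-p+1$. Every word on the right has the same completion as $w$, and the sum vanishes if and only if $\delta_a(w)\le p-2$. If $\pi$ is a combination of $t$ words of equal length with coefficients prime to $p$, and $a^{p-1}\sh\pi\equiv0$, then each of these words has $\delta_a<t(p-1)$.
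\end{lemma}

\begin{proof}
Inserting $j<p$ letters $a$ into the run $a^{n_i}$ gives the factor $\binom{n_i+j}j\equiv(-1)^j\binom{e_i}j$. This proves the formula and the sentence after it.

Suppose that a word $w$ of $\pi$ has $\delta_a(w)\ge t(p-1)$. Each other word of $\pi$ with the same completion has the same defect, so it has a smaller $e_i$ at some index $i$. We can choose $f$ with $f_i=e_i$ at these indices, of which there are at most $t-1$. The corresponding term of $a^{p-1}\sh w$ does not cancel in $a^{p-1}\sh\pi$.
\end{proof}

\section{Exceptional sets and new positions}

In \S\S4--6 we fix a prime power $q=p^e$ and integers $W\ge1$ and $s_0,D\ge0$. For each $u\in\cZ_0\cup\dots\cup\cZ_{s_0}$ we fix a homogeneous polynomial $\Omega_u$ of degree at most $D$, with a coefficient equal to $1$, such that
\begin{equation}\label{kill}
\kappa\sh\Omega_u\equiv0\pmod q\quad\text{for every non-empty factor $\kappa$ of $u$.}
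\end{equation}
Constants may depend on $k,q,W,s_0,D$, and $n$ is large. We put $\ell=\lceil\log n\rceil^2$, so that $\ell$ exceeds every constant.

For $y,y'\in A^n$ let $d_t(y,y')$ be $t$ minus the length of a longest common subsequence of $y[0,t]$ and $y'[0,t]$. It satisfies the triangle inequality and is non-decreasing in $t$. The {\em clusters} of a set $X\subset A^n$ are the components of the graph on $X$ in which $y,y'$ are adjacent when $d_n(y,y')\le D$. If $y,y'$ lie in different clusters, then $\Omega_u\sh y$ and $\Omega_u\sh y'$ have no word in common.

Let $X\subset A^n$ be non-empty and closed under reversal, with $|X|\le2W$. We call $X$ {\em exceptional} if there is a polynomial $\pi=\sum_{y\in X}c_yy$ such that, modulo $q$,
\begin{equation}\label{exc}
(\pi,PZ)\equiv0\ \text{ for all }P,Z\in\cL,\qquad
\Omega_u\sh\pi_Y\not\equiv0\ \text{ for all $u$ and all clusters $Y$.}
\end{equation}

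\begin{theorem}\label{count}
There are at most $k^{Wn/p^{s_0+1}+o(n)}$ exceptional subsets of $A^n$.
\end{theorem}

Let $X$ and $\pi$ be as above, and let $x\in X$. A homogeneous polynomial $z$ of degree $G\le j$ {\em marks} the position $j$ of $x$ if
\[ (z,x[j-G,j])\not\equiv0,\qquad (z,y[h-G,h])\equiv0\pmod p\quad(y\in X,\ G\le h<j). \]
Let $\Sigma$ be the sum of all letters. If $z$ marks $j$ and $G<j$, then $[\Sigma,z]$ also marks $j$. So the degree of a marking polynomial can be raised at will, up to $j$.

Let $T(i)$ be the largest multiple of $\ell$ less than $i$. A position $i\ge\ell$ of $x$ is {\em new} if it is marked by some $P\in\cL_\ell$ that is orthogonal, over $\Z$, to all factors of the words $y[0,T(i)]$, $y\in X$.

\begin{proposition}\label{chain}
Let $s\le s_0$, and let $I\subset[3\sqrt n,2n/3]$ be an interval of positions, of length $|I|\le\sqrt n$, on which $x$ is $s$-regular. Let $i_0<\dots<i_N$ be new positions in $I$ with $i_0\ge\min I+\ell$ and $i_\nu-i_{\nu-1}\ge\ell$. If none of the words $x[i_{\nu-1},i_\nu]$ is $(s+1)$-regular, then $N=O(\sqrt{|I|})$.
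\end{proposition}

We assume these hypotheses until the end of \S5. Put $Q=p^s$, and let $u\in\cZ_s$ be such that the factor of $x$ on $I$ lies in $(uA)^*$. A position $b\in I$ is {\em aligned} if $b\equiv\min I\pmod Q$. Its {\em cell} is then $\{b,\dots,b+Q-1\}$.

Put $T=T(\min I)$, so that $T\ge2\sqrt n$ and $\max I\le2T$. Let $\cN$ be the span of the homogeneous Lie polynomials of degree at least $\ell$ that are orthogonal to all factors of the words $y[0,T]$, $y\in X$. It is a Lie ideal. Since $X$ is closed under reversal, $\cN$ is also orthogonal to all factors of the words $y[n-T,n]$. Let $\cB$ be the span of the non-empty products of elements of $\cN$. It is stable under $\ad(\cA)$. By \eqref{der},
\begin{equation}\label{B1}
(\kappa\sh\sigma)\rhd z=\kappa\sh(\sigma\rhd z)\qquad(z\in\cB,\ |\kappa|<\ell).
\end{equation}
Taking constant terms, we see that $\cB$ is orthogonal to $\cI_{\ell-1}$. We shall also use the identity
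\begin{equation}\label{ends}
\ad(P_1\cdots P_r)Z=P_1\cdots P_rZ+(\text{products ending with some }P_i)\qquad(P_i\in\cL).
\end{equation}

\begin{lemma}\label{B2}
If $z\in\cB$ is homogeneous of degree at most $2T$, then $\pi\rhd z$ is a relation modulo $q$.
\end{lemma}

\begin{proof}
Let $z=P_1\cdots P_r$ with homogeneous $P_i\in\cN$. If $\deg P_1\le T$, then $\pi\rhd z=0$. Otherwise $P_2,\dots,P_r$ have degree less than $T$, so they are orthogonal to all suffixes of words of $X$. For $Z\in\cL$, \eqref{ends} and \eqref{exc} then give $(\pi,zZ)=(\pi,P_1\cdot\ad(P_2\cdots P_r)Z)\equiv0$.
\end{proof}

Write $w\perp\cB$ if the word $w$ is orthogonal to $\cB$ modulo $p$. By Lemma~\ref{regular} and \eqref{B1},
\begin{equation}\label{unal}
x[h,j]\perp\cB\quad\text{if $h<j$ lie in $I$, $h$ is aligned and $j$ is not.}
\end{equation}
Taking $h=\min I$ shows that every $i_\nu$ is aligned. For $z$ of degree $j-h$, the identity $\Sigma^tz=\sum_r\binom tr(\ad(\Sigma)^rz)\Sigma^{t-r}$ gives
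\begin{equation}\label{newton}
(z,x[h+t,j+t])=\sum_{r=0}^t\binom tr\bigl(\ad(\Sigma)^rz,\,x[h,j+r]\bigr).
\end{equation}
So if $z\in\cB$ has degree $G$ divisible by $Q$, then $h\mapsto(z,x[h,h+G])$ is constant modulo $p$ on each cell, as long as $h+G$ stays in $I$.

Write $i\to j$ if $j$ is marked by an element of $\cB$ of degree $j-i$. This property persists when $i$ is decreased. Taking products, we see that $i\to i'$ and $x[i',j]\not\perp\cB$ together imply $i\to j$.

\begin{lemma}\label{reach}
If $r\ge0$ and $2r+1\le\nu\le N-r$, then $i_{\nu-2r-1}\to i_\nu+rQ$.
\end{lemma}

\begin{proof}
For $r=0$ this holds because $i_\nu$ is new. For the inductive step, let $i<i'<i''$ be consecutive terms of the sequence $(i_\nu)$, and suppose that $i''\to j$, where $j$ is aligned and $j+Q\in I$. We must show that $i\to j+Q$.

Suppose not. Since $i\to i'$ and $i\to i''$, and in view of \eqref{unal}, we have
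\[ x[i',j+t]\perp\cB,\qquad x[i'',j+t]\perp\cB\qquad(1\le t\le Q). \]
Let $z\in\cB$ have degree $j-i''$ and mark $j$, with $(z,x[i'',j])\equiv1\pmod p$. By \eqref{newton}, $(z,x[i''+t,j+t])\equiv1$ for $0\le t\le Q$. The same formula shows that, for each letter $a$ and $0\le t<Q$, the polynomial $[a,z]$ vanishes modulo $p$ on $x[i''+t,j+t+1]$. So this word has equal first and last letters. Hence $x[i'',i''+Q]=x[j,j+Q]$. Call this word $\tau$, and put $g=x[i',i'']$.

Let $1\le t\le Q$ and let $w$ be any word of length $|g|+t$. As $z$ vanishes modulo $p$ on the factors that start before $i''$, \eqref{ad} gives
\[ 0\equiv\bigl(\ad(w)z,\,x[i',j+t]\bigr)\equiv\Bigl(w,\ \sum_{t'=0}^t\bigl(g\,\tau[0,t']\bigr)\sh S(\tau[t',t])\Bigr)\pmod p. \]
By Lemma~\ref{force}, $g$ is $(s+1)$-regular, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{selector}
Let $R\ge1$ and $\mu+6eR\le\nu\le N-3R$. Let $b\in[i_0,i_\mu]$ and $b'\in[i_\nu,i_\nu+RQ]$ be aligned. There is $z\in\cB$, homogeneous of degree $G=b'-b$, such that
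\begin{description}
\item[\rm(i)] $(z,y[h,h+G])\equiv0\pmod q$ for all $y\in X$ and $h<b$;
\item[\rm(ii)] $(z,x[h,h+G])$ is prime to $p$ for $b\le h<b+Q$;
\item[\rm(iii)] $(z,x[h,h+G])\equiv0\pmod q$ for $b+Q\le h<b+(R+1)Q$.
\end{description}
\end{lemma}

\begin{proof}
We first obtain (i)--(iii) with $p$ in place of $q$, assuming only that $\mu+6R\le\nu\le N-3R$. Then $b+RQ\le i_{\mu+R}\le i_{\nu-4R-1}$. So Lemma~\ref{reach} gives, for $0\le r\le R$, an element $z_r\in\cB$ of degree $G$ that marks $b'+rQ$. The matrix of values of the $z_r$ on the words $x[b+r'Q,b'+r'Q]$ is triangular and invertible modulo $p$. Add multiples of $z_1,\dots,z_R$ to $z_0$ so as to clear its values for $1\le r'\le R$. Since values are constant on cells, the result has the required properties.

Now apply this to each pair of consecutive terms of $b,\ i_{\mu+6R},\ \dots,\ i_{\mu+6(e-1)R},\ b'$, and multiply the $e$ polynomials obtained.
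\end{proof}

We call $z$ a {\em selector} of range $R$ for the cell of $b$.

\section{The case of a long chain}

We now prove Proposition~\ref{chain}. Suppose that $N\ge1$ and that $N/\sqrt{|I|}$ exceeds a sufficiently large constant. We shall reach a contradiction. Given a bounded number of positions, we may pass to a fixed fraction of consecutive $i_\nu$ and assume that $[i_0,i_N]$ avoids them; we do this twice. In this section congruences are modulo $q$, and $\Omega=\Omega_u$.

\subsection{The words close to $x$}

Let $y\in X$, and let $K$ be one of the numbers $10^r(D+Q)$, $0\le r\le2W$. Take the largest $t$ with $d_t(x,y)\le K$. A longest common subsequence cuts $x[0,t]$ into at most $K$ deleted letters and at most $2K+1$ factors, each of which occurs in $y$ displaced by at most $K$. We assume that $[i_0,i_N]$ avoids the ends of all these pieces, for all $y$ and $K$.

Put $t_0=i_0$. Since $|X|\le2W$, we can fix $K$ in the above list so that no $y\in X$ has $K<d_{t_0}(x,y)\le10K$. Let
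\[ X_0=\{y\in X: d_{t_0}(x,y)\le K\},\qquad \pi'=\Omega\sh\pi_{X_0}. \]
Then $X_0$ is a union of clusters, so $\pi'\not\equiv0$ by \eqref{exc}. For each $y\in X_0$ there is $\eta_y$ with $|\eta_y|\le K$ and
\begin{equation}\label{copy}
y[i_0+\eta_y,\,i_N+\eta_y]=x[i_0,i_N].
\end{equation}

\subsection{Transports}

Let $R\ge6K$ and $\mu+6eR\le\nu\le N-3R$. Suppose that
\[ i_0+3K\le j\le i_\mu-2K,\qquad i_\nu+3K\le j'\le i_\nu+R-2K,\qquad j\equiv j'\pmod Q. \]
A {\em transport} from $j$ to $j'$, of range $R$, is a sum of selectors of degree $G=j'-j$ and range $R$, one for each cell that meets $[j-2K,j+2K]$. It exists by Lemma~\ref{selector}. Its value on $x[h,h+G]$ is a unit for $|h-j|\le2K$. It vanishes on $y[h,h+G]$ for all $y\in X$ and $h\le j-3K$.

Let $\sigma=\pi'\rhd z_0$, where $z_0$ is homogeneous of degree $j_0\ge0$. For $j\ge j_0$ let $\cV_j(\sigma)$ be the image of $\sigma\rhd\cA_{j-j_0}$ in $\cA/q\cA$.

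\begin{lemma}\label{stable}
There is a constant $c$ such that the following hold for every such $\sigma$.
\begin{description}
\item[\rm(i)] Each $\cV_j(\sigma)$ has composition length at most $c$.
\item[\rm(ii)] A transport from $j$ annihilates $\cV_h(\sigma)$ for $h\le j-3K$.
\item[\rm(iii)] There are at most $2c$ intervals $[h,h+1]$, called the jumps of $\sigma$, such that a transport from $j\ge j_0$ to $j'$ maps $\cV_j(\sigma)$ bijectively onto $\cV_{j'}(\sigma)$ whenever $[j,j']$ contains no jump.
\end{description}
\end{lemma}

\begin{proof}
Let $D'=\deg\Omega\le K$. Let $V$ be the free $\Z/q\Z$-module on the symbols $\kappa\otimes\langle y,h\rangle$, where $\kappa$ is a word of length at most $D'$, $y\in X_0$ and $0\le h\le n$. Give such a symbol the degree $h+D'-|\kappa|$. The components $V_j$ have length at most a constant $c$. Let the letters act on the right by
\[ (\kappa\otimes\langle y,h\rangle)\,a=(\kappa\rhd a)\otimes\langle y,h\rangle+(a,y[h,h+1])\;\kappa\otimes\langle y,h+1\rangle, \]
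the last term being absent for $h=n$. By \eqref{der}, the map $\kappa\otimes\langle y,h\rangle\mapsto\kappa\sh y[h,n]$ is a homomorphism of right $\cA$-modules from $V$ to $\cA/q\cA$. It sends $\xi=\sum_{y\in X_0}c_y\,\Omega\otimes\langle y,0\rangle$ to $\pi'$. Let $V'$ be the submodule generated by $\xi z_0$, and let $V''$ be the kernel of the map on $V'$. Then $\cV_j(\sigma)\cong V'_j/V''_j$, which proves (i).

Lie polynomials act on $V$ by the Leibniz rule. So an element $z\in\cB$ of degree $G$ sends $\kappa\otimes\langle y,h\rangle$ to $(z,y[h,h+G])\,\kappa\otimes\langle y,h+G\rangle$. This proves (ii). With \eqref{copy}, it also shows that a transport from $j$ to $j'$ maps $V_j$ bijectively onto $V_{j'}$.

For $D'\le h<n$, the map $V_h\to V_{h+1}$ given by $\Sigma$ is unitriangular. Hence the lengths of $V'_h$ and $V''_h$ are non-decreasing for $D'\le h\le n$. Define the jumps to be the steps at which one of them increases. If $[j,j']$ contains no jump, a transport maps $V'_j$ onto $V'_{j'}$ and $V''_j$ onto $V''_{j'}$. This proves (iii).
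\end{proof}

We now assume that $[i_0,i_N]$ contains no jump of $\pi'$; the position $t_0\le i_0$ is left unchanged. Define the constants
\[ J=4KcQ,\qquad R'=J+6K,\qquad c_1=6eR'+2,\qquad c_2=(2c+1)c_1+1, \]
and put $R=\lfloor N/(50e)\rfloor$ and $L=7eR$. As $N/\sqrt{|I|}$ is large, $R$ exceeds these constants and $\lfloor L/c_2\rfloor R\ge|I|$. So there is $\nu$ with
\begin{equation}\label{tight}
3L\le\nu\le4L-c_2,\qquad i_{\nu+c_2}-i_\nu\le R .
\end{equation}

\subsection{A residual of small class}

Using three transports of range $R$, we construct a residual $\sigma\not\equiv0$ of $\pi'$ whose class is less than $\deg\sigma-R$.

\medskip\noindent{\bf A. Removing the words outside $X_0$.}
Let $z$ be a transport from $j=i_1$ to a position in $[i_L+3K,i_L+4K]$. Let $w$ be a shortest word with $\pi'\rhd wz\not\equiv0$. By Lemma~\ref{stable}, such a word exists and $j-3K<|w|\le j$. Put $z_1=\ad(w)z\in\cB$. Its degree $j_1$ lies in $[i_L,i_L+4K]$. By \eqref{ad} and the minimality of $w$,
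\[ \pi'\rhd z_1\equiv\pi'\rhd wz\not\equiv0 . \]

Put $t=j-4K\ge t_0$. As $w$ is a prefix of a word of $\pi'$, it has $y'[0,t]$ as a subsequence for some $y'\in X_0$. Suppose that $y\in X$ and $(z_1,y[0,j_1])\not\equiv0$. By \eqref{ad} and the vanishing property of $z$, the word $y[0,t]$ is also a subsequence of $w$. Since $|w|\le t+4K$, we get $d_t(y,y')\le4K$. Therefore $d_{t_0}(x,y)\le5K$, and so $y\in X_0$. Thus $\pi\rhd z_1\equiv\pi_{X_0}\rhd z_1$.

\medskip\noindent{\bf B. Passing to a single cell.}
Take a transport from $j_1$ to a position $j_2\in[i_{2L}+3K,i_{2L}+4K]$. By Lemma~\ref{stable} it does not annihilate $\pi'\rhd z_1$. So one of its selectors $z_2$ satisfies $\pi'\rhd z_1z_2\not\equiv0$. Put $v=\pi\rhd z_1z_2$. This is a relation by Lemma~\ref{B2}, and $\Omega\sh v\equiv\pi'\rhd z_1z_2$ by \eqref{B1}. By \eqref{copy}, $v$ is congruent to a combination of words $y[j_2,n]$, $y\in X_0$, for which the positions $j_2-\eta_y$ all lie in one cell $\Gamma$.

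\medskip\noindent{\bf C. Lowering the class.}
Take a transport from $j_2$ to a position $j_3\in[i_\nu+3K,i_\nu+4K]$, and let $z_3$ be its selector for $\Gamma$. Its other selectors annihilate $v$. So Lemma~\ref{stable} gives
\[ \sigma:=\pi'\rhd z_1z_2z_3\equiv\Omega\sh(v\rhd z_3)\not\equiv0 . \]
We claim that
\begin{equation}\label{thick}
(\sigma,Zw)\equiv0\quad\text{for all $Z\in\cL$ and all words $w$ with $|w|\le R$.}
\end{equation}
We may take $Z$ homogeneous of degree $\deg\sigma-|w|>D$. By \eqref{der}, $(\sigma,Zw)\equiv(v,z_3Z\theta)$, where $\theta=\partial_\Omega w$. Since $v$ is a relation, \eqref{ad} gives
\[ 0\equiv\bigl(v,\ \ad(S\theta)\ad(z_3)Z\bigr)
=\sum_\kappa\bigl(v,\ S(\kappa)\,(\ad(z_3)Z)\,\partial_\kappa\theta\bigr)
=\sum_\kappa\bigl(v,\ S(\kappa)\,z_3Z\,\partial_\kappa\theta\bigr). \]
The last equality follows from \eqref{ends}. Indeed, each omitted term pairs an element of $\cN$ with a factor lying within the last $|I|+R\le T$ letters of a word of $X$.

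Consider a term with $\kappa$ non-empty; necessarily $|\kappa|\le R$. By Lemma~\ref{selector}(iii), it vanishes unless $\tilde\kappa=x[h,h+|\kappa|]$ with both $h$ and $h+|\kappa|$ in $\Gamma$. In that case $\kappa$ is a factor of the palindrome $u$, and $\partial_\kappa\theta=\partial_{\kappa\sh\Omega}w\equiv0$ by \eqref{kill}. Only the term $(v,z_3Z\theta)$ remains, and \eqref{thick} follows.

\subsection{The contradiction}

Let $d$ be the class of $\sigma$, and write $\cV_j=\cV_j(\sigma)$. Lie polynomials of degree greater than $d$ annihilate every $\cV_j$. By \eqref{thick} and Lemma~\ref{class},
\begin{equation}\label{top}
\cV_j\rhd\cL_d\ne0\qquad(j_3\le j\le j_3+R).
\end{equation}
By \eqref{tight} and the choice of $c_2$, some interval $[i_\mu,i_{\mu+c_1}]\subset[i_{\nu+1},i_{\nu+c_2}]\subset[j_3,j_3+R]$ contains no jump of $\sigma$. Put $j^*=i_{\mu+c_1-1}+3K$. There is a transport of range $R'$ from each position in $[i_\mu,i_\mu+Q+J]$ to each position in $[j^*,j^*+J]$ congruent to it modulo $Q$. These transports act bijectively between the corresponding modules $\cV_j$.

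In particular $\cN$ acts non-trivially, so $d\ge\ell>J$. For $r\le J$ the elements of $[\cN,\cL_{d-r}]$ have degree greater than $d$. Hence the actions of $\cB$ and of $\cL_{d-r}$ on the modules $\cV_j$ commute.

The group $\cL_d$ is spanned by $\ad(\cA_r)\cL_{d-r}$. So by \eqref{top} at $j^*$, for each $r\le J$ there is $j(r)\in[j^*,j^*+r]$ with $\cV_{j(r)}\rhd\cL_{d-r}\ne0$. Among the $cQ+1$ multiples of $4K$ in $[0,J]$, choose $r_0<\dots<r_c$ for which $j(r)-r$ has the same residue modulo $Q$. Take $j\in[i_\mu,i_\mu+Q)$ with this residue. Let $M_t$ be the submodule of $\cV_{j+d}$ spanned by $\cV_{j+r_t}\rhd\cL_{d-r_t}$.

Let $z$ be a transport from $j+r_t$ to $j(r_t)$. By commutation and Lemma~\ref{stable}(iii), $M_t\rhd z$ is spanned by $\cV_{j(r_t)}\rhd\cL_{d-r_t}$, so it is non-zero. By commutation and Lemma~\ref{stable}(ii), $M_{t'}\rhd z=0$ for $t'<t$. Thus no $M_t$ is contained in the sum of the preceding ones, and $\cV_{j+d}$ has length at least $c+1$. This contradicts Lemma~\ref{stable}(i), and Proposition~\ref{chain} is proved.\qed

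\section{Counting the exceptional sets}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $n'$ be the least multiple of $\ell$ with $n'\ge n/2$. Let $X$ be exceptional and $x\in X$. Put $N_s=n^{1-2^{-s-1}}$. We claim that for $0\le s\le s_0+1$ there are $O(N_s)$ intervals in $[3\sqrt n,n']$, with disjoint interiors and of length at most $\sqrt n$, on which $x$ is $s$-regular and which contain all but $O(\ell N_s)$ of its new positions up to $n'$.

For $s=0$ this is clear. Let $I$ be one of the intervals at a level $s\le s_0$. Choose $i_0,\dots,i_N$ as in Proposition~\ref{chain}, each as small as possible, and continue for as long as possible. Let $j_\nu$ be the largest position in $[i_\nu,i_{\nu+1}]$ for which $x[i_\nu,j_\nu]$ is $(s+1)$-regular, where $i_{N+1}=\max I$. By minimality, all but $O(\ell(N+1))$ of the new positions in $I$ lie in the intervals $[i_\nu,j_\nu]$. (If $i_0$ does not exist, $I$ has at most $\ell$ new positions.) By Proposition~\ref{chain} and the Cauchy--Schwarz inequality, the total number of these intervals is $O(N_s+\sqrt{nN_s})=O(N_{s+1})$. This proves the claim.

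Cut $x[0,n']$ into {\em blocks} $x[T,T+\ell]$ with $\ell\mid T$. Call a block {\em active} if $x$ has a new position in $(T,T+\ell]$. By the claim, all but $o(n/\ell)$ active blocks are factors of $(s_0+1)$-regular words. Each such block can be chosen in $O(k^{\ell/p^{s_0+1}})$ ways. For the other active blocks, and for the first block, we allow all $k^\ell$ choices. Recording which blocks are of which kind costs a factor $2^{o(n)}$.

The set $X$ is determined by the words $y[0,n']$, $y\in X$, and the way they are paired by reversal. We choose their blocks for $T=0,\ell,2\ell,\dots$ in turn, taking the active ones first at each $T$. Let $T\ge\ell$. For $j\le\ell$ let $\cL_j^T$ be the group of $P\in\cL_j$ orthogonal to all factors of the words $y[0,T]$. It is a direct summand of $\cL_j$ of corank at most $2WT$. Let $\cL_j'$ consist of those $P\in\cL_j^T$ that also vanish modulo $p$ on all factors ending in $(T,T+\ell]$ of the words whose block is active. This group is determined by the choices already made, and its image in $\cL_j/p\cL_j$ has codimension at most $2Wn$.

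Suppose that some $P\in\cL_j'$ is non-zero modulo $p$ on a factor of a word $y\in X$ ending at $i\in(T,T+\ell]$, and take $i$ minimal over all $y$. The block of $y$ is inactive, by the definition of $\cL_j'$. But $\ad(\Sigma)^{\ell-j}P$ shows that $i$ is new for $y$, which is absurd. So all factors of the inactive blocks are orthogonal to the $\cL_j'$ modulo $p$. By Lemma~\ref{growth}, and since $\log n=o(\ell)$, each inactive block can be chosen in $2^{o(\ell)}$ ways. There are at most $2Wn'/\ell$ blocks in all, and the theorem follows.
\end{proof}

Let $\rho$ be a relation modulo $q$, of large degree, involving at most $W$ words. Let $X$ be the support of $\hat\rho$ modulo $q$. Reversal preserves $X$ and permutes its clusters. Call a cluster $Y$ {\em null} if, for some $u$, we have $\Omega_u\sh\hat\rho_Y\equiv0$ or $\Omega_u\sh\hat\rho_{\tilde Y}\equiv0\pmod q$.

\begin{corollary}\label{null}
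If $Y$ is null, then $\hat\rho_Y\in\cI_D+q\cA$. The union of the clusters that are not null is empty or exceptional.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{omega}(ii), since $\hat\rho_{\tilde Y}=-S(\hat\rho_Y)$ and $S(\cI_D)=\cI_D$. The union $X_1$ of the null clusters is closed under reversal, so $\hat\rho_{X_1}=\widehat{\rho_{X_1}}$. By Proposition~\ref{easy}, $\rho_{X_1}$ is a relation. By \eqref{hat}, the polynomial $\pi=\hat\rho_{X\setminus X_1}$ then satisfies \eqref{exc}.
\end{proof}

\section{The case $m=p$}

\begin{proof}[Proof of Theorem~\ref{prime}]
Take $q=p$, $s_0=1$, $D=p-1$ and $\Omega_u=u$. Condition \eqref{kill} holds because $p\mid\binom{p-1+j}j$ for $0<j<p$. By Lemma~\ref{omega}(ii) and Proposition~\ref{easy}, in large degree,
\begin{equation}\label{suff}
a^{p-1}\sh\hat\rho\equiv0\ \text{ implies that $\rho$ is a relation.}
\end{equation}

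(i) The listed words are missing by \eqref{suff} and Lemma~\ref{apw}. Let $w$ be any other missing word; then $\hat w\not\equiv0$. By Theorem~\ref{count} with $W=1$ we may discard $k^{n/p^2+o(n)}$ words and assume that $\{w,\tilde w\}$ is not exceptional. Corollary~\ref{null} then gives $a^{p-1}\sh\hat w\equiv0$ for some $a$, whereas $a^{p-1}\sh w\not\equiv0$. By Lemma~\ref{apw}, the completion of $w$ is a palindrome and $\delta_a(w)<2p$. There are at most $n^{O(1)}k^{n/(2p)}$ such words, and $p^2\ge2p$. This proves the upper bound.

For the lower bound let $n=ph$. For any word $\beta=b_1\cdots b_h\ne a^h$ put
\begin{equation}\label{infl}
w_\beta=a^{p-1}b_1\cdots a^{p-1}b_h,\qquad w'_\beta=b_1a^{p-1}\cdots b_ha^{p-1}.
\end{equation}
Neither word is a palindrome, and all their defects are congruent to $-1$ modulo $p$. Lemma~\ref{apw} gives $a^{p-1}\sh w_\beta\equiv w_\beta a^{p-1}\equiv a^{p-1}\sh w'_\beta$. If $\beta$ is a palindrome of even length, then $\hat w_\beta=w_\beta-w'_\beta$, so $w_\beta$ is missing by \eqref{suff}.

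(ii) A defect that is at most $p-2$ must equal $\delta$. A word with $\delta_a(w)=\delta$ begins with $a$. It is determined by its completion, which lies in $a^{p-1}(Aa^{p-1})^h$, and by $(e_0,\dots,e_r)$. The number of these words, for all $a$ together, is therefore
\[ k\sum_{r=0}^h\binom hr(k-1)^r\binom{r+\delta}\delta\ \sim\ k^{h+1}\,\frac{\bigl((1-1/k)h\bigr)^\delta}{\delta!}. \]
The palindromes among them, and the other missing words counted in (i), are negligible.

(iii) Sufficiency follows from \eqref{suff}. Conversely, let $\rho=w\mp w'$ be a relation, with $w,w'$ in the support. If $w'\in\{w,\tilde w\}$, then $\hat\rho$ is $0$ or $2\hat w$. In the second case $2w$ is a relation by \eqref{hat}, so $p=2$. Thus $\hat\rho\equiv0$ in both cases.

Otherwise $X=\{w,\tilde w,w',\tilde w'\}$. Discarding $k^{2n/p^2+o(n)}$ pairs, we may assume that $X$ is not exceptional. Then it has a null cluster $Y$, and $a^{p-1}\sh\hat\rho_{Y\cup\tilde Y}\equiv0$ for some $a$. Neither word is missing, so \eqref{suff} forces $Y\cup\tilde Y=X$. This is the stated criterion. By Lemma~\ref{apw} it implies $\delta_a(w)<4p$, which leaves at most $n^{O(1)}k^{n/p}$ words $w$. As $2/p^2\le1/p$, the upper bound follows.

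Finally, the words \eqref{infl} are twin by \eqref{suff}. For all but $k^{h/2+o(h)}$ choices of $\beta$ they lie in the support, by (i), and satisfy $w'_\beta\notin\{w_\beta,\tilde w_\beta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
For $p=2$ the words with $\delta_a(w)=0$ are those of the form $ab_1\cdots ab_ha$. So by Theorem~\ref{prime}(i) the two families in the statement are, up to $k^{n/4+o(n)}$ words, exactly the words with $\gamma(w)$ even. It remains to count the non-palindromes $w$ that are missing modulo some odd prime $p$, which may depend on $w$.

For such a word, $\{w,\tilde w\}$ is exceptional for the data $q=p$, $W=1$, $s_0=D=0$ and $\Omega_u=1$. Here $e=Q=1$, and the constants in Lemma~\ref{growth} and Proposition~\ref{chain} do not depend on $p$. We repeat the count of \S6 for all odd primes at once. The languages $(a^{p-1}A)^*$ with $p\ge3$ have $k^{\ell/3+o(\ell)}$ factors of length $\ell$ in total.

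The only other use of $p$ is in the list of candidates for the inactive blocks at a given $T$. This list is determined by the ranks modulo $p$ of $k^{O(\ell)}$ integer matrices, whose entries are coefficients of words in bases of the groups $\cL_j^T$. The matrices depend only on the choices already made. Their sizes and the bit lengths of their entries can be taken to be $k^{O(\ell)}$. So the list is the same for all $p$ outside a known set of $k^{O(\ell)}$ primes. We record the first $T$, if there is one, at which $p$ belongs to this set, and we then record $p$. This costs a factor $nk^{O(\ell)}=2^{o(n)}$, and the total is at most $k^{n/3+o(n)}$.

Theorem~\ref{prime}(ii) with $p=3$, for even $n$ prime to $3$, shows that the exponent is optimal.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $q=p^e$ run over the prime power factors of $m$. For each of them choose $s_0$ with $k^{W/p^{s_0+1}}<2^\varepsilon$. Take $\Omega_u=\Omega_{p^{s_0},q}$ for all $u$, and let $D_q$ be its degree. Condition \eqref{kill} holds by Lemma~\ref{omega}(i). Put $D=\max_qD_q$ and $\Omega=\Omega_{D,m}$.

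Let $E$ be the union of all exceptional sets for the data $(q,W,s_0,D_q)$, together with the finitely many words that are too short for our uses of Proposition~\ref{easy}. By Theorem~\ref{count}, $E$ contains $O(2^{\varepsilon n})$ words of length $n$. It is closed under reversal.

Assume (i). No word of $\hat\rho$ lies in $E$. So by Corollary~\ref{null} all clusters are null and $\hat\rho\in\cI_D+q\cA$, for each $q$. The Chinese remainder theorem gives (ii). Next, (ii) implies (iii) by Lemma~\ref{omega}(i). Finally, (iii) implies (i) by Lemma~\ref{omega}(ii) and Proposition~\ref{easy}.\qed

\medskip

We end by justifying two comments made in the introduction.

\medskip\noindent{\bf The automaton.}
Fix the coefficients of $\rho$. Form the module $V$ and the vector $\xi$ of Lemma~\ref{stable} over $\Z/m\Z$, using $\Omega$ and the list of the words of $\rho$ and their reversals, so that $\xi$ maps to $\Omega\sh\hat\rho$. Let $V'$ be generated by $\xi$, and let $D'=\deg\Omega$. Each $V_j$ is identified with a submodule of one fixed finite module. The submodule $V'_{j+1}=\sum_aV'_ja$ is determined by $V'_j$ and the last $D'+1$ letters read in each word. Condition (iii) holds if and only if $V'_n$ maps to zero, and this depends only on $V'_n$ and the last $D'$ letters of each word. So finitely many states suffice.

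\medskip\noindent{\bf The need for exceptions.}
Let $m=p$, let $D$ be arbitrary, and let $Q=p^s>D$. Take a word $b_1\cdots b_h\in(a^{p-1}A)^*a$ that is not a palindrome, and put $w=a^{Q-1}b_1\cdots a^{Q-1}b_h$. This is a prefix of an $(s+1)$-regular word, and $|w|\equiv Q\pmod{pQ}$. By Lemma~\ref{regular}, $w$ is congruent to a shuffle of two non-empty words, so it is missing.

Now put $z_a=a^Q$ and $z_b=\ad(a)^{Q-1}b$ for $b\ne a$, and let $z=z_{b_1}\cdots z_{b_h}$. The formulas for $\partial_\kappa$ in the proof of Proposition~\ref{easy} show that $z$ is orthogonal to $\cI_D$ modulo $p$. But $(z,w)=1$ and $(z,\tilde w)=0$, so $\hat w\notin\cI_D+p\cA$. Hence, for every $D$, there are exponentially many words that satisfy (i) but not (ii).

\begin{thebibliography}{99}

\bibitem{Bla} R. J. Blattner, Induced and produced representations of Lie algebras, {\em Trans. Amer. Math. Soc.} {\bf144} (1969), 457--474.

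\bibitem{CMN} A. Caranti, S. Mattarei and M. F. Newman, Graded Lie algebras of maximal class, {\em Trans. Amer. Math. Soc.} {\bf349} (1997), 4021--4051.

\bibitem{DLL} G. Duchamp, \'E. Laugerotte and J.-G. Luque, On the support of graph Lie algebras, {\em Theoret. Comput. Sci.} {\bf273} (2002), 283--294.

\bibitem{DT} G. Duchamp and J.-Y. Thibon, Le support de l'alg\`ebre de Lie libre, {\em Discrete Math.} {\bf76} (1989), 123--132.

\bibitem{MP} Hoang Ngoc Minh and M. Petitot, Lyndon words, polylogarithms and the Riemann $\zeta$ function, {\em Discrete Math.} {\bf217} (2000), 273--292.

\bibitem{Mich1} I. C. Michos, On the support of the free Lie algebra: the Sch\"utzenberger problems, {\em Discrete Math. Theor. Comput. Sci.} {\bf12}:3 (2010), 1--28.

\bibitem{Mich2} I. C. Michos, On twin and anti-twin words in the support of the free Lie algebra, arXiv:1011.1528.

\bibitem{Rad} D. E. Radford, A natural ring basis for the shuffle algebra and an application to group schemes, {\em J. Algebra} {\bf58} (1979), 432--454.

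\bibitem{Ree} R. Ree, Lie elements and an algebra associated with shuffles, {\em Ann. of Math.} {\bf68} (1958), 210--220.

\bibitem{Reut} C. Reutenauer, {\em Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Zim} A. I. Zimin, Blocking sets of terms, {\em Math. USSR-Sb.} {\bf47} (1984), 353--364.

\end{thebibliography}
\end{document}
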